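\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\fit}{Fit}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Join graph and primitive quotients]{Primitive quotients of finite groups\\ with the same join graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The join graph of a finite group $G$ determines the lattice $\MM(G)$ of intersections of maximal subgroups. For arbitrary finite groups $G$ and $X$, we prove that an isomorphism $\MM(G)\to\MM(X)$ sends the core of a maximal subgroup $M$ to the core of its image whenever the core has composite index in $M$. We deduce that the join graph determines whether $G$ is supersoluble, whether $G$ is perfect, whether $G/\frat(G)$ is non-abelian simple, and the number of non-abelian chief factors of $G$. The proofs do not use the classification of the finite simple groups.
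\end{abstract}
\maketitle

All groups in this paper are finite. The join graph $\Delta(G)$, introduced by Ahmadi and Taeri \cite{AT}, records which pairs of subgroups generate $G$: two proper subgroups $H$ and $K$ are adjacent when $\langle H,K\rangle=G$. As in \cite{L1}, we take all the proper subgroups as vertices, and we write $\MM(G)$ for the lattice formed by $G$ and the intersections of its maximal subgroups. Lucchini \cite{L1} observed that $\Delta(G)\cong\Delta(X)$ implies $\MM(G)\cong\MM(X)$, and raised the following problem.

\begin{question}\label{q1}
What do two groups $G$ and $X$ have in common if $\Delta(G)\cong\Delta(X)$ or, more generally, if $\MM(G)\cong\MM(X)$?
\end{question}

The main theorem of \cite{L1} (see also the survey \cite{GLM}) says that if $\MM(G)\cong\MM(X)$ and $X$ is nilpotent, then $G$ is supersoluble. Later Lucchini \cite{L2} obtained solubility from a weaker hypothesis, namely that every unrefinable chain in $\MM(G)$ has length equal to the least number of maximal subgroups intersecting in $\frat(G)$. Both proofs rely on the classification of the finite simple groups.

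We study Question \ref{q1} with no hypothesis on either group. Denote by $M_G$ the core of a maximal subgroup $M$ of $G$. We call $M$ \emph{exceptional} if $|M:M_G|$ is $1$ or a prime, and \emph{ordinary} otherwise. Thus $M$ is exceptional when $G/M_G$ has prime order or is a Frobenius group $U\rtimes C_r$, with $r$ prime and $U$ an irreducible module. Our main result is that the primitive quotients afforded by the ordinary maximal subgroups can be located in the lattice.

\begin{thm}\label{main}
Let $\phi:\MM(G)\to\MM(X)$ be a lattice isomorphism and let $M$ be an ordinary maximal subgroup of $G$.
\begin{enumerate}
\item The maximal subgroup $\phi(M)$ is ordinary, and $\phi(M_G)=\phi(M)_X$.
\item The groups $G/M_G$ and $X/\phi(M)_X$ have the same number of minimal normal subgroups. If the socle of one of them is a $p$-group, then so is the socle of the other.
\item If $M/M_G$ meets the soluble radical of $G/M_G$ non-trivially (for instance, if $G/M_G$ is soluble), then $\phi$ maps the conjugacy class of $M$ onto that of $\phi(M)$. In particular $|G:M|=|X:\phi(M)|$.
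\end{enumerate}
\end{thm}

The exceptional subgroups have to be excluded: $\MM(\sym(3))\cong\MM(C_3\times C_3)$, and the automorphisms of $\MM(U\rtimes C_r)$ permute the maximal subgroups arbitrarily.

\begin{cor}\label{simple}
Let $\phi:\MM(G)\to\MM(X)$ be a lattice isomorphism.
\begin{enumerate}
\item Chief series of $G$ and of $X$ have the same number of non-abelian factors.
\item If $G$ is perfect, then so is $X$, and $N\in\MM(G)$ is normal in $G$ if and only if $\phi(N)$ is normal in $X$.
\item If $G/\frat(G)$ is a non-abelian simple group, then so is $X/\frat(X)$.
\end{enumerate}
\end{cor}

The proof also gives enough control over the exceptional subgroups to compare the groups numerically. Let $\ell(G)$ be the Fitting length of a soluble group $G$.

\begin{thm}\label{index}
Assume $\MM(G)\cong\MM(X)$.
\begin{enumerate}
\item For every composite $n$, the groups $G$ and $X$ have the same number of maximal subgroups of index $n$ for which the quotient by the core is soluble.
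\item If $G$ and $X$ are soluble, then $|\ell(G)-\ell(X)|\le 1$.
\end{enumerate}
\end{thm}

In particular, the hypothesis of Lucchini's theorem can be weakened until it coincides with the conclusion.

\begin{cor}\label{super}
If $\MM(G)\cong\MM(X)$, and in particular if $\Delta(G)\cong\Delta(X)$, then $G$ is supersoluble if and only if $X$ is supersoluble.
\end{cor}

For the full subgroup lattice, results of this kind go back to Iwasawa, Suzuki, Zappa and Schmidt; see \cite[Chapters 4 and 5]{Sch}. That lattice determines the Fitting length once it is at least $3$. The lattice $\MM(G)$ behaves differently, and Theorem \ref{index}(2) is sharp for every length.

\begin{prop}\label{sharp}
For every $h\ge1$ there are soluble groups $G$ and $X$ such that $\MM(G)\cong\MM(X)$, $\ell(G)=h$ and $\ell(X)=h+1$.
\end{prop}

Our arguments use the odd order theorem and two theorems of Glauberman and Suzuki, but not the classification. As a possible way of avoiding the classification, it was asked in \cite{L1} whether $\Delta(G)$ determines $\Delta(G/\frat(G))$. It does not.

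\begin{prop}\label{frattini}
There are metacyclic groups $G$ and $X$ such that $\Delta(G)\cong\Delta(X)$ and $\Delta(G/\frat(G))\not\cong\Delta(X/\frat(X))$.
\end{prop}

We have not been able to remove the hypothesis in Theorem \ref{main}(3), or to identify the simple group in Corollary \ref{simple}(3). So the following remains open.

\begin{question}
Does every isomorphism $\MM(G)\to\MM(X)$ preserve the index of every ordinary maximal subgroup? Are two non-abelian simple groups with isomorphic lattices $\MM$ isomorphic?
\end{question}

\section{Preliminary results}

We use standard facts on primitive groups and on the Frattini and Fitting subgroups without comment; see \cite[Chapter A]{DH}. Besides the solubility of groups of odd order \cite{FT}, we need the following results.
\begin{itemize}
\item[(G)] (Glauberman \cite{Gl}.) If $p\ge5$ and $Q\ne1$ is a Sylow $p$-subgroup of a group $U$, then $Q$ has a characteristic subgroup $C\neq1$ with $Q\cap U'=Q\cap N_U(C)'$.
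\item[(S)] (Suzuki \cite{Su}.) An insoluble group which is the union of proper subgroups with pairwise trivial intersections is isomorphic to $\mathrm{PGL}_2(q)$, $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$ for some $q$.
\item[(M)] (\cite[Theorem 4.5]{HIO}.) If $\mu_G$ is the M\"obius function of the subgroup lattice of $G$, then $|G'|$ divides $\mu_G(1)$.
\item[(R)] (Rudio; see \cite[Theorem 8.1]{W}.) Let a group act primitively on a finite set, and let $S$ be a non-empty proper subset. For any two distinct points $a$ and $b$, some element of the group sends $a$ into $S$ and $b$ outside $S$.
\end{itemize}

Let $\Omega=\Omega(G)$ be the set of maximal subgroups of $G$, which we also call \emph{points}. For $S\subseteq\Omega$, let $\overline S$ be the set of points containing $\bigcap_{M\in S}M$, the empty intersection being $G$. We say that $S$ is \emph{closed} if $S=\overline S$. The closed sets form a lattice dual to $\MM(G)$. The \emph{line} through two distinct points $M_1,M_2$ is the closure of $\{M_1,M_2\}$. If $N\unlhd G$, we identify $\MM(G/N)$ with the set of members of $\MM(G)$ containing $N$.

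For a minimal normal subgroup $U$ of $G$, put
\[F(U)=\{M\in\Omega\mid U\le M\},\qquad J(U)=\Omega\setminus F(U).\]

\begin{lemma}\label{basic}
Let $U$ be a minimal normal subgroup of $G$, $F=F(U)$ and $J=J(U)$.
\begin{enumerate}
\item The set $F$ is closed. If $S\subseteq F$ and $M\in J$, then $\overline{S\cup\{M\}}\cap F=\overline S$.
\item If $M\in J$ and $L\in F$, then $M\cap L$ is a maximal subgroup of $M$. If $M\in J$ and $M\cap U=1$, then every maximal subgroup of $M$ belongs to $\MM(G)$.
\item Suppose that $U$ is an abelian $p$-group. Then every line meets $F$. The automorphisms of $G$ that centralize $U$ and $G/U$ fix $F$ pointwise and permute $J$ transitively. The number of members of $J$ containing a given subgroup is $0$ or a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $F$ is closed. If $Y$ is the intersection of the members of $S$, then $Y=(Y\cap M)U$ by the Dedekind law, and (1) follows. Statement (2) follows from the natural isomorphism $M/(M\cap U)\cong G/U$.

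In (3), $J$ is the set of complements of $U$. Two distinct complements satisfy $(M_1\cap M_2)U<G$, so their line meets $F$. Given $M\in J$, the complements correspond bijectively to the derivations $\delta:M\to U$: they are the images of $M$ under the automorphisms $mu\mapsto m\delta(m)u$. Those containing a subgroup $Y\le M$ correspond to the derivations that are trivial on $Y$, and these form a $p$-group.
\end{proof}

\begin{lemma}\label{nonab}
If $U$ is a non-abelian minimal normal subgroup of $G$, then some line does not meet $F(U)$.
\end{lemma}

\begin{proof}
Suppose that every line meets $F(U)$. Then each proper supplement of $U$ in $G$ lies in exactly one maximal subgroup. For each prime $r$ dividing $|U|$, choose a Sylow $r$-subgroup of $U$. Its normalizer in $G$ is a proper supplement of $U$. Let $M_r$ be the maximal subgroup containing this normalizer and put $D_r=M_r\cap U$, so that $1<D_r<U$.

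Let $s$ be a prime dividing $|D_r|$ and let $Q$ be a Sylow $s$-subgroup of $D_r$. By the Frattini argument, $N_{M_r}(Q)$ supplements $U$. If $C\ne1$ is characteristic in $Q$, then $N_{M_r}(Q)\le N_G(C)<G$, and therefore
\begin{equation}\label{norm}
N_G(C)\le M_r .
\end{equation}
Taking $C=Q$, we see that $Q$ is a Sylow subgroup of $U$ and that $M_r$ is conjugate to $M_s$. So the $D_r$ are Hall subgroups of $U$, and any two have equal or coprime orders.

If $|D_r|$ were coprime to $6$, then (G), \eqref{norm} and $U=U'$ would show that every Sylow subgroup of $D_r$ lies in $D_r'$. This contradicts the odd order theorem. Hence every $|D_r|$ is divisible by $2$ or by $3$. Since the $D_r$ are proper subgroups, it follows that $6$ divides $|U|$, that $D_2$ and $D_3$ have coprime orders, and that $U=D_2D_3$. Now $G=UM_3=D_2M_3$, so $M_2=D_2(M_2\cap M_3)$ and $G=U(M_2\cap M_3)$. As $M_2\neq M_3$, this is a contradiction.
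\end{proof}

\begin{lemma}\label{partition}
Let $U$ be a minimal normal subgroup of $G$ complemented by a maximal subgroup $M$. If $C_M(u)$ is a maximal subgroup of $M$ for every $1\ne u\in U$, then $U$ is abelian.
\end{lemma}

\begin{proof}
Assume that $U$ is non-abelian. Since $M$ is maximal, $1$ and $U$ are the only $M$-invariant subgroups of $U$. For $u\ne1$ put $U_u=C_U(C_M(u))$. If $1\ne w\in U_u$, then $C_M(w)=C_M(u)$. So the subgroups $U_u$ cover $U$, and distinct ones intersect trivially.

Suppose that some $C_M(u)$, with $u\neq 1$, is normal in $M$. Then $U_u$ is $M$-invariant, so $U_u=U$, and $M$ induces on $U$ a fixed-point-free group of prime order $r$. Thus $r$ does not divide $|U|$, and $M$ normalizes a non-trivial Sylow subgroup of $U$, a contradiction. It follows that every $U_u$ is proper and that $M/C_M(U)$ is non-abelian.

By (S), the perfect group $U$ is $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$, and so its outer automorphism group is abelian. Hence $M$ induces a non-trivial inner automorphism of $U$. The inner automorphisms induced by $M$ correspond to an $M$-invariant subgroup of $U$, so $M$ induces all of them. Let $u$ be the product of two non-commuting involutions of $U$. Then some $m\in M$ satisfies $u^m=u^{-1}\ne u$, and $M=\langle C_M(u),m\rangle$ normalizes $\langle u\rangle$, a contradiction.
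\end{proof}

Let $q>1$ be a prime power. We say that $G$ is \emph{projective of order $q$} if the closed subsets of $\Omega(G)$ are the subspaces of a projective space of dimension at least $1$ with $q+1$ points on each line. This depends only on $\MM(G)$.

For example, let $M$ be exceptional and not normal. Then $G/M_G$ is a Frobenius group with complement $M/M_G$ of prime order. The complement normalizes a non-trivial Sylow subgroup of the kernel, so by maximality the kernel is elementary abelian and irreducible. There are $|G:M|+1$ maximal subgroups, and any two intersect trivially. Thus $G/M_G$ is projective of order $|G:M|$.

The idea of applying (M) in the next lemma comes from \cite{L1}.

\begin{lemma}\label{proj}
Let $G$ be projective of order $q=p^a$, with $\frat(G)=1$. Then one of the following holds:
\begin{enumerate}
\item $q=p$ and $G$ is an elementary abelian $p$-group;
\item $G\cong U^e\rtimes C_r$, where $e\geq 1$, $r$ is a prime and $U$ is a faithful irreducible $C_r$-module of order $q$.
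\end{enumerate}
In particular, every maximal subgroup of $G$ is exceptional. In case {\rm(2)} exactly one of them is normal, and all the others have index $q$.
\end{lemma}

\begin{proof}
The function $\mu_G$ vanishes outside $\MM(G)$ by \cite{Ha}. So $\mu_G(1)$ is the M\"obius number of the lattice of subspaces, namely $(-1)^dq^{d(d-1)/2}$, where $d-1$ is the dimension. By (M), $G'$ is a $p$-group. Hence $G$ is soluble and
\[G'\le\fit(G)=\soc(G)=C_G(\fit(G)).\]
Let $U$ be a minimal normal subgroup of $G$ and let $M\in J(U)$.

Suppose that $U$ is central, so that all members of $J(U)$ are normal of prime index $|U|$. If $L\in F(U)$, then the line through $M$ and $L$ has a third point $M_1$, which lies in $J(U)$ by Lemma \ref{basic}(1). Then $L\ge M\cap M_1$, so $L$ too is normal of index $|U|$. Hence $G$ is elementary abelian and $q=|U|$.

We may now assume that no minimal normal subgroup is central. As $G/C_G(U)$ is abelian, we have $M\cap M^u=C_M(u)=C_M(U)$ for $1\ne u\in U$. No subspace lies strictly between a point and a line, so by Lemma \ref{basic}(2) the normal subgroup $C_M(U)$ is maximal in $M$, of prime index $r$, say. The $|U|+1$ maximal subgroups of $G/C_M(U)\cong U\rtimes C_r$ form a line, and so $|U|=q$.

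Let $U_1$ be another minimal normal subgroup. The proper subspaces $F(U)$ and $F(U_1)$ do not cover $\Omega$, so $U$ and $U_1$ have a common complement $L$. Both are then $G$-isomorphic to the socle of $G/L_G$. Hence $\fit(G)\cong U^e$, and $\fit(G)=C_G(U)$ has index $r\ne p$. This gives (2). The maximal subgroups of this group are $U^e$ and the conjugates of the subgroups $W\rtimes C_r$, with $W$ a maximal submodule of $U^e$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The group $\Gamma=\aut(\MM(G))$ acts on $\Omega$ and preserves the closure operator. By a \emph{block} we mean a subset $\BB$ of a $\Gamma$-orbit on $\Omega$ such that $|\BB|\ge2$ and every $\Gamma$-image of $\BB$ is equal to $\BB$ or disjoint from it. Every non-normal maximal subgroup lies in a minimal block. If $\BB$ is a minimal block, then its stabilizer $\Gamma_\BB$ acts primitively on it. Blocks are defined in terms of the lattice alone, and yet they produce normal subgroups.

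\begin{lemma}\label{block}
Every block is invariant under conjugation by $G$.
\end{lemma}

\begin{proof}
Let $M_1\neq M_2$ belong to the block. Conjugation by an element of $M_i$ induces an element of $\Gamma$ which fixes the point $M_i$, and so stabilizes the block. Moreover $\langle M_1,M_2\rangle=G$.
\end{proof}

The next proposition is the main step. The last part of its proof is in the spirit of the Dembowski--Wagner characterization of projective spaces \cite{DW}.

\begin{prop}\label{key}
Let $\BB$ be a minimal block whose members have trivial intersection, and suppose that some member of $\BB$ has non-trivial core. Then either $G$ is projective or every subset of $\Omega$ is closed.
\end{prop}

\begin{proof}
Let $U$ be a minimal normal subgroup contained in a member of $\BB$, and put $F=F(U)$ and $J=J(U)$. Both $F$ and $J$ meet $\BB$. By (R), every ordered pair of distinct points of $\BB$ can be moved into $J\times F$ by an element of $\Gamma_\BB$. So Lemma \ref{basic}(2) gives
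\begin{equation}\label{cover}
M_1\text{ covers }M_1\cap M_2\text{ in }\MM(G)\quad\text{for all distinct }M_1,M_2\in\BB .
\end{equation}

\emph{Step 1: $U$ is abelian.} Assume not. Then $U$ is perfect, so no member of $J$ is normal. By the odd order theorem, $U$ is generated by its involutions. Take $M_0\in\BB\cap J$ and an involution $t\in U\setminus M_0$. Then $M_0^t\ne M_0$, and $M_0^t\in\BB$ by Lemma \ref{block}. The subgroup $(M_0\cap M_0^t)\langle t\rangle$ has order at most $|M_0|$, so it lies in a maximal subgroup. The latter contains $t$ and is therefore different from $M_0$ and $M_0^t$. Thus the line through $M_0$ and $M_0^t$ has a third point.

Moving this pair into $J\times F$, we obtain $M\in\BB\cap J$ and $L\in\BB\cap F$ whose line has a third point $M_1$. We have $M\cap L\le M_1\cap L<L$, so $M\cap L=M_1\cap L$ by \eqref{cover}. As $U\le L$, it follows that $M\cap U=M_1\cap U$. This proper subgroup of $U$ is normalized by $\langle M,M_1\rangle=G$, hence is trivial. So $M$ complements $U$.

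For $1\ne u\in U$, the points $M$ and $M^u$ of $\BB$ are distinct and $M\cap M^u=C_M(u)$. By \eqref{cover} and Lemma \ref{basic}(2), $C_M(u)$ is a maximal subgroup of $M$. This contradicts Lemma \ref{partition}.

\emph{Step 2: $\BB=\Omega$.} Now $U$ is an abelian $p$-group. The automorphisms in Lemma \ref{basic}(3) fix a point of $\BB$, so they induce elements of $\Gamma_\BB$. In particular $J\subseteq\BB$.

Call the images of $F$ under $\Gamma_\BB$ \emph{hyperplanes}. By Lemma \ref{basic}, every hyperplane $Z$ is closed and meets every line. Its complement $\Omega\setminus Z$ is contained in $\BB$ and is permuted transitively by the pointwise stabilizer of $Z$ in $\Gamma_\BB$. Moreover
\begin{equation}\label{hyp}
\overline{S\cup\{M\}}\cap Z=\overline S\qquad\text{whenever } S\subseteq Z\text{ and }M\notin Z .
\end{equation}
Given two distinct points of $\BB$, some hyperplane contains exactly one of them. So \eqref{hyp} shows that their line is contained in $\BB$.

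For $S\subseteq\BB$, let $S^*$ be the set of points of $\BB$ lying in all the hyperplanes that contain $S$. We prove by induction on $|S|$ that $\overline S=S^*$. For $S=\emptyset$ this holds because $\Gamma_\BB$ is transitive on $\BB$. Assume $\overline S=S^*$ and let $T=S\cup\{M\}$, with $M\in\BB$. We may suppose $M\notin S^*$, and choose a hyperplane $Z\supseteq S$ with $M\notin Z$. By \eqref{hyp} we have $\overline T\subseteq\BB$, and hence $\overline T\subseteq T^*$.

Any other hyperplane $Z_1\supseteq S$ has a point outside $Z$, since $|Z_1|=|Z|$. Move this point to $M$ by an element of $\Gamma_\BB$ fixing $Z$ pointwise. The image of $Z_1$ is a hyperplane $Z_2\supseteq T$ with $Z_2\cap Z=Z_1\cap Z$. It follows that $T^*\cap Z=S^*=\overline S$.

Let $M_1\in T^*\setminus\{M\}$. The line through $M$ and $M_1$ is contained in $T^*$, so it meets $Z$ in a point $L\in\overline S$. By \eqref{cover}, $M\cap L=M\cap M_1$, so $M_1$ is on the line through $M$ and $L$. Hence $M_1\in\overline T$, and the induction is complete. Taking $S=\BB$, we get $\Omega=\overline\BB=\BB$.

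\emph{Step 3: conclusion.} By \eqref{cover}, a line is the closure of any two of its points. Step 2 shows that, for $M\notin \overline S$, the set $\overline{S\cup\{M\}}$ consists of $M$ and the lines joining $M$ to the points of $\overline S$. By induction, a set is therefore closed if and only if it contains the line through any two of its points.

If $\lambda$ is a line and $M\notin\lambda$, then $\lambda=\overline{\lambda\cup\{M\}}\cap Z$ for some hyperplane $Z$. So every line contained in $\overline{\lambda\cup\{M\}}$ meets $\lambda$. This gives the Veblen--Young axiom. Thus the closed sets are the subspaces of a projective space, in which lines with two points are for the moment allowed.

If $|J|=1$, then the complement of each point is a hyperplane and every subset is closed. If $|J|\ge2$, then the line through two points of $J$ has a third point in $F$. In a projective space, being equal or joined by a line with at least three points is an equivalence relation. Here it is invariant under the primitive group $\Gamma_\BB$, so every line has at least three points. Consequently all lines have the same number $q+1$ of points. Applying Lemma \ref{basic}(1) and (3) to a line joining a point of $J$ to a point of $F$, we see that $q$ is a power of $p$.
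\end{proof}

\begin{prop}\label{dich}
Let $\phi:\MM(G)\to\MM(X)$ be an isomorphism and let $M$ be a non-normal maximal subgroup of $G$. There exists $K\in\MM(G)$ such that $K\le M$, $K\unlhd G$, $\phi(K)\unlhd X$, and one of the following holds:
\begin{enumerate}
\item $K=M_G$ and $\phi(K)=\phi(M)_X$;
\item $G/K$ is projective.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|G|+|X|$. Let $\BB$ be a minimal block containing $M$, and let $N$ be the intersection of its members. Then $\phi(\BB)$ is a minimal block for $X$, with intersection $\phi(N)$. By Lemma \ref{block}, $N\unlhd G$ and $\phi(N)\unlhd X$. If either of these subgroups is non-trivial, we apply induction to $G/N$ and $X/\phi(N)$.

Suppose that both are trivial, and take $K=1$. If (1) fails, then Proposition \ref{key} applies to $G$ or to $X$. Its conclusion depends only on the lattice, so either (2) holds or $\Omega(G)\setminus\{M\}$ is closed. In the latter case some $g\notin M$ belongs to all the other maximal subgroups. Conjugation by $g$ fixes each of them, and so also fixes $M$. This contradicts $N_G(M)=M$.
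\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Proposition \ref{dich}, noting that $\frat(G/K)=1$. Since $M$ is ordinary, Lemma \ref{proj} excludes the second alternative. Hence $\phi(M_G)=\phi(M)_X$, and in particular $\phi(M)$ is not normal. If $\phi(M)$ were exceptional, then $X/\phi(M)_X$ would be projective. So would $G/M_G$, contrary to Lemma \ref{proj}.

(2) By (1), we may assume $M_G=1$ and $\phi(M)_X=1$. Neither group is projective or of prime order, so all their core-free maximal subgroups are ordinary. Applying (1) to $\phi$ and $\phi^{-1}$, we see that $\phi$ maps the set $\mathcal C(G)$ of core-free maximal subgroups of $G$ onto $\mathcal C(X)$.

Let $N$ be the intersection of the members of $\Omega(G)\setminus\mathcal C(G)$. If $G$ has a unique minimal normal subgroup, then $N\ne1$. Otherwise $G$ has exactly two, $U_1$ and $U_2$, and they are non-abelian. In this case $N=1$, because $U_1\le N$, say, would imply $U_1U_2/U_2\le\frat(G/U_2)$. The same criterion applies to $X$, so the numbers of minimal normal subgroups agree.

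If $U$ is the unique minimal normal subgroup of $G$, then $\mathcal C(G)=J(U)$. By Lemmas \ref{basic}(3) and \ref{nonab}, $U$ is abelian if and only if no line is contained in $\mathcal C(G)$. In that case $|U|$ and $|\mathcal C(G)|>1$ are powers of the same prime. Again the same holds for $X$, and (2) follows.

(3) The soluble radical $R(G)$ of any group $G$ is the intersection of the centralizers of its non-abelian chief factors. Equivalently, it is the intersection of the cores $L_G$, for $L\in\Omega(G)$, such that $G/L_G$ has non-abelian socle. All these $L$ are ordinary, so (1) and (2) give $\phi(R(G))=R(X)$ for every isomorphism $\phi$.

Assume once more that $M_G=1$ and $\phi(M)_X=1$, and suppose $M\cap R(G)\ne1$. Then $U=\soc(G)$ is an abelian $p$-group, $U=O_p(G)$ and $U<R(G)$. So $G/U$ has a non-trivial normal $r$-subgroup $D/U$ for some prime $r\ne p$. Each $L\in\mathcal C(G)$ is the normalizer of the Sylow $r$-subgroup $L\cap D$ of $D$. Hence $\mathcal C(G)$ is a single conjugacy class. Since $\phi(M)\cap R(X)=\phi(M\cap R(G))\ne1$, the same is true of $\mathcal C(X)$. Finally $|G:M|=|\mathcal C(G)|=|\mathcal C(X)|=|X:\phi(M)|$.
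\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Taking centralizers gives a bijection from the non-abelian factors of a chief series of $G$ to the normal subgroups $C$ such that $G/C$ is primitive with a unique, non-abelian, minimal normal subgroup. These $C$ are cores of ordinary maximal subgroups, so (1) follows from Theorem \ref{main}(1) and (2).

A group is perfect if and only if all its maximal subgroups are ordinary. A member of $\MM(G)$ is normal if and only if it is an intersection of cores of maximal subgroups. So Theorem \ref{main}(1) gives (2).

Finally, $G/\frat(G)$ is non-abelian simple if and only if $G$ is perfect and exactly two members of $\MM(G)$ are normal. So (3) follows from (2).
\end{proof}

\section{Soluble primitive quotients}

By Corollary \ref{simple}(1), if two groups have isomorphic lattices $\MM$ and one of them is soluble, then so is the other.

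\begin{proof}[Proof of Theorem \ref{index}]
Fix an isomorphism $\phi:\MM(G)\to\MM(X)$.

(1) By Theorem \ref{main} and the preceding remark, $\phi$ gives an index-preserving bijection between the ordinary maximal subgroups of $G$ and of $X$ with soluble primitive quotient. It remains to count the exceptional maximal subgroups of index $n$, and for this we may assume that $n$ is a prime power.

Let $\mathcal K$ be the set of $K\in\MM(G)$ such that $K\unlhd G$, $\phi(K)\unlhd X$ and $G/K$ is projective of order $n$. Let $\Sigma$ be the graph whose vertices are the maximal subgroups containing a member of $\mathcal K$, two of them being adjacent if they contain a common member of $\mathcal K$.

An exceptional $M$ of index $n$ is not normal. The subgroup $K$ given by Proposition \ref{dich} belongs to $\mathcal K$: in the first case because $G/M_G$ is projective of order $n$, and in the second by Lemma \ref{proj}. So $M$ is a vertex of $\Sigma$.

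Conversely, let $K\in\mathcal K$. As $n$ is not prime, $G/K$ is as in Lemma \ref{proj}(2). So exactly one maximal subgroup $A_K\ge K$ is normal, and the others are exceptional of index $n$. For every maximal $M\ge K$, the subgroup $A_K$ is the only normal maximal subgroup containing $M_G$. Thus $A_K$ depends only on $M$, and is constant on each connected component of $\Sigma$. Hence each component has exactly one normal vertex.

The number of exceptional maximal subgroups of index $n$ is therefore the number of vertices of $\Sigma$ minus the number of its components. The definition of $\Sigma$ is symmetric in $G$ and $X$, and (1) follows.

(2) We prove $\ell(G)\le\ell(X)+1$ by induction on $|G|$. We may assume that $G$, and hence $X$, is non-trivial. Since $\ell(G)=\ell(G/\frat(G))$, there is $M\in\Omega(G)$ with $\ell(G)=\ell(G/M_G)$. If $M$ is exceptional, then $\ell(G)\le2\le\ell(X)+1$.

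Otherwise, by Theorem \ref{main}, we may assume that $M$ and $\phi(M)$ are core-free. Let $U=\fit(G)$ and $V=\fit(X)$ be the socles. We have seen that $\phi$ maps $\mathcal C(G)$ onto $\mathcal C(X)$, and so $F(U)$ onto $F(V)$. Thus $\MM(G/U)\cong\MM(X/V)$, and
\[\ell(G)=\ell(G/U)+1\le\ell(X/V)+2=\ell(X)+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
By Huppert's theorem \cite{Hu}, a group is supersoluble if and only if all its maximal subgroups have prime index. If $X$ is supersoluble, then $G$ is soluble, and by Theorem \ref{index}(1) it has no maximal subgroup of composite index.
\end{proof}

\section{Two families of examples}

For $i\ge1$, let $P_i=\langle x,y\rangle$ be the Heisenberg group over $\mathbb Z/3^i\mathbb Z$; it has exponent $3^i$. Let $H_i=P_i\langle z\rangle$ be the central product in which $z$ has order $3^{i+1}$ and $z^3=[x,y]$. Let $T_i=H_i\rtimes\langle t\rangle$, where $t$ has order $2^{i+1}$, inverts $x$ and $y$, and centralizes $z$. Put $K_i=P_i\langle t\rangle$. There is a natural epimorphism $T_{i+1}\to T_i$.

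Given $E=A\rtimes T_i$, with $A$ soluble of order coprime to $6$, we write
\[B=AP_i,\qquad G=AH_i,\qquad X=AK_i .\]
We call $E$ \emph{good} if there is an isomorphism $\phi:\MM(G)\to\MM(X)$ with $\phi(Y)\cap B=Y\cap B$ for all $Y\in\MM(G)$.

The group $T_1$ is good. Indeed $\frat(H_1)=\langle z^3\rangle$ and $\frat(K_1)=\langle z^3,t^2\rangle$. The quotients are $C_3^3$ and the generalized dihedral group $C_3^2\rtimes C_2$, and in both every proper subgroup is an intersection of maximal subgroups. The required map is
\[W\mapsto W\langle t^2\rangle,\qquad W\langle az\rangle\mapsto W\langle at\rangle\qquad(\langle z^3\rangle\le W\le P_1,\ a\in P_1).\]

If $A\rtimes T_i$ is good, then so is $A\rtimes T_{i+1}$, where $T_{i+1}$ acts through $T_i$. For the kernels of $AH_{i+1}\to AH_i$ and $AK_{i+1}\to AK_i$ are normal subgroups lying in $\frat(H_{i+1})$ and $\frat(K_{i+1})$ respectively, and hence in $\frat(AH_{i+1})$ and $\frat(AK_{i+1})$. Moreover the two epimorphisms agree on $AP_{i+1}$.

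To increase the Fitting length we use modules of the kind occurring in Frobenius--Wielandt groups (see \cite{Sc}).

\begin{lemma}\label{lift}
Let $E=A\rtimes T_i$ be good, let $r$ be a prime not dividing $|E|$, and let $V$ be an $\FF_rE$-module which is irreducible for $B$. Suppose that $C_V(\frat(G))=C_V(\frat(X))=0$, and that $C_V(g)=0$ for all $g\in(G\cup X)\setminus B$. Then $(V\rtimes A)\rtimes T_i$ is good.
\end{lemma}

\begin{proof}
The maximal subgroups of $VG$ are the subgroups $VM$, with $M\in\Omega(G)$, and the distinct conjugates $G^v$, with $v\in V$. The same holds for $VX$. Consider the bijection $VM\mapsto V\phi(M)$, $G^v\mapsto X^v$. Corresponding subgroups have the same intersection with $VB$, so it suffices to show that the bijection preserves closures.

Let $S\subseteq\Omega(VG)$ have intersection $D$, and let $Y$ be the intersection of the $M$ with $VM\in S$. If $S$ contains no conjugate of $G$, then $D=VY$. If it contains exactly one, say $G^v$, then $D=Y^v$, and $C_V(Y)=0$ because $Y\ge\frat(G)$. In both cases $\overline S=S\cup\{VM\mid Y\le M\}$, and the same description holds in $VX$.

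If $S$ contains $G^v$ and $G^w$ with $v\ne w$, then $D\le C_G(w-v)^v\le VB$. Likewise the intersection of the corresponding subset of $\Omega(VX)$ lies in $VB$, and so it equals $D$. Hence the two closures correspond.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For $h=1$ take $H_1$ and $K_1$. Put $A_0=1$. For $i\ge1$ we construct a good group $A_i\rtimes T_i$ with $A_i=Q_i\rtimes A_{i-1}$, where $Q_i$ is an extraspecial normal Sylow subgroup of $A_i\rtimes T_i$ and $Z(Q_i)$ is central in $A_i\rtimes T_i$.

Let $E=A_{i-1}\rtimes T_i$, where $T_i$ acts through $T_{i-1}$ if $i\ge2$. By induction and the remarks above, $E$ is good. Let $B,G,X$ be its associated subgroups.

The group $T_i$ acts on the complex functions on $\mathbb Z/3^i\mathbb Z$ as follows. The element $x$ acts by translation by $1$, and $y$ by multiplication by a faithful linear character. The element $z$ acts as a scalar whose cube is the scalar $[x,y]$. Finally $t$ acts by $f(s)\mapsto\zeta f(-s)$, where $\zeta$ has order $2^{i+1}$. The character $\psi$ of this representation is irreducible on $P_i$.

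If $i=1$, let $\theta=1$. If $i\ge2$, a faithful irreducible character of $Q_{i-1}$ is invariant in $A_{i-1}\rtimes T_{i-1}$, so by coprimality it extends to a character $\theta$ of that group \cite[Corollary 8.16]{I}. Regard $\chi=\theta\psi$ as a character of $E$. By Gallagher's theorem \cite[Corollary 6.17]{I}, $\chi$ is irreducible on $B$.

Choose a prime $r\equiv-1\pmod{|E|}$. Then $\FF_{r^2}$ is a splitting field for $E$; let $V$ be the $\FF_{r^2}E$-module with Brauer character $\chi$. The central elements $z^{3^i}\in B\cap\frat(G)$ and $t^{2^i}\in\frat(X)$ lie in the kernel of $\theta$, so they act on $V$ as scalars of orders $3$ and $2$. The first of these scalars generates $\FF_{r^2}$ over $\FF_r$, so $V$ is irreducible as an $\FF_rB$-module.

The $3$-part of an element of $G\setminus B$ is conjugate to some $az^j$, with $a\in P_i$ and $j\in\{1,2\}$, and $(az^j)^{3^i}=z^{j3^i}$. An element of $X\setminus B$ has even order, so one of its powers is $t^{2^i}$, the only involution of $X$. Thus none of these elements fixes a non-zero vector, and $V\rtimes E$ is good by Lemma \ref{lift}.

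Since $g^r=g^{-1}$ for all $g\in E$, the Frobenius twist of the absolutely irreducible module $V$ is isomorphic to its dual. So $E$ preserves a non-degenerate Hermitian form on $V$, and hence a non-degenerate alternating $\FF_r$-bilinear form $\beta$. Let $Q_i=V\times\FF_r$, with product $(u,a)(v,b)=(u+v,a+b+\beta(u,v))$. This is an extraspecial group on which $E$ acts, centralizing $Z(Q_i)=\frat(Q_i)$. Factoring out $Z(Q_i)$ does not change $\MM(Q_iG)$ or $\MM(Q_iX)$, so $Q_i\rtimes E$ is good. This completes the construction.

The terms of the sequence $\langle t\rangle,P_i,Q_1,\dots,Q_i$ have pairwise coprime prime-power orders, and each normalizes all the later ones. We have $[P_i,t]=P_i$. Also $[Q_1,P_i]=Q_1$ and $[Q_{j+1},Q_j]=Q_{j+1}$, because $z^3$ and $Z(Q_j)$ act by non-trivial scalars on the Frattini quotients of $Q_1$ and $Q_{j+1}$ respectively. So the lower nilpotent series of $A_iK_i$ is obtained by deleting the terms of this sequence one at a time, and $\ell(A_iK_i)=i+2$. The sequence $H_i,Q_1,\dots,Q_i$ shows in the same way that $\ell(A_iH_i)=i+1$.
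\end{proof}

\begin{proof}[Proof of Proposition \ref{frattini}]
Let $V$ and $C$ be cyclic of orders $73$ and $72$. For $j\in\{2,3\}$, let $Z_j$ be the subgroup of order $j$ of $C$, and let $G_j=V\rtimes C$, where $C$ acts with kernel $Z_j$. Since $Z_j\le\frat(C)$ and $G_j/Z_j$ is primitive, $\frat(G_j)=Z_j$.

The subgroups of $G_j$ are the groups $VY$ and $Y^v$, with $Y\le C$ and $v\in V$. For a fixed $Y$, the groups $Y^v$ all coincide if $Y\le Z_j$, and are pairwise distinct otherwise. The subgroup $VY_1$ generates $G_j$ together with $VY_2$ or $Y_2^w$ if and only if $Y_1Y_2=C$. The subgroups $Y_1^v$ and $Y_2^w$ generate $G_j$ if and only if $Y_1Y_2=C$, $v\ne w$, and neither $Y_1$ nor $Y_2$ is contained in $Z_j$.

Let $\sigma$ be the permutation of the subgroups of $C$ that interchanges $Z_2$ and $Z_3$ and fixes the others. Both lie in $\frat(C)$, so $\sigma$ preserves the condition $Y_1Y_2=C$. Moreover $Y\le Z_2$ if and only if $\sigma(Y)\le Z_3$. Hence $VY\mapsto V\sigma(Y)$, $Y^v\mapsto\sigma(Y)^v$ defines an isomorphism $\Delta(G_2)\to\Delta(G_3)$.

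However, $G_2/Z_2\cong C_{73}\rtimes C_{36}$ has $9+1+8\cdot73=594$ subgroups, whereas $G_3/Z_3\cong C_{73}\rtimes C_{24}$ has $8+1+7\cdot73=520$.
\end{proof}

\end{document}
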